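\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=darkgray,citecolor=gray]{hyperref}
\usepackage{xcolor}

\setlist[enumerate,1]{label={(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
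\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\mush}{\mu\mathsf{Sh}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\av}{\mathsf{av}}
\newcommand{\dR}{\mathsf{dR}}
\newcommand{\Bet}{\mathsf{Bet}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\oA}{\overline{A}}
\newcommand{\Oskel}{\LL_G(t,m)}
\newcommand{\Lstab}{\LL_G(t,-)}

\title{Hypertoric Betti category $\mathcal{O}$ via convexity and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\^ot\'e, Gammage and Hilburn proved that microlocal sheaves on the category $\cO$ skeleton of a toric hyperk\"ahler manifold form the derived category of the Braden--Licata--Proudfoot--Webster algebra, compatibly with t-structures.

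We give a short proof of their theorem. Restriction to the stable locus is computed from the contractibility of convex polyhedra, and the support condition from the exactness of the Koszul complex of a regular sequence. The proof uses neither Koszul duality nor any other structural result about de Rham category $\cO$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Category $\cO$}
A regular integral block of the BGG category $\cO$ has two models on the flag variety, one by $\mathcal D$-modules and one by perverse sheaves. Both have analogues on a conical symplectic resolution with a Hamiltonian $\CC^\times$-action, where the attracting Lagrangian replaces the conormals to the Schubert cells. Modules over a quantization with this support form the \emph{de Rham category $\cO$} of \cite{BLPW16}. Perverse microsheaves \cite{CKNS} with this support form the \emph{Betti category $\cO$} of \cite{CGH}.

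The Betti category is the heart of a stable category of microsheaves, which computes a partially wrapped Fukaya category \cite{GPS}. For symplectic applications one needs the whole stable category, and a comparison of hearts does not determine it.

\subsection{Toric hyperk\"ahler manifolds}
Let $1\to G\to D\to F\to 1$ be an exact sequence of complex tori, with $D=(\CC^\times)^n$. Choose a stability parameter $t\in\fg_\RR^\vee$ and a mass parameter $m\in\frf_\RR$. We assume throughout that $(G,t,m)$ is a \emph{category $\cO$ datum} in the sense of \cite{CGH}, meaning that it is regular and unimodular (\S\ref{ssec:arr}). The hyperk\"ahler reduction $\fX_G(t)$ of $T^*\CC^n$ contains a Lagrangian $\Oskel$, the category $\cO$ skeleton (\S\ref{ssec:lag}). The same data define an algebra $A_G^\dR(t,m)$ (\S\ref{ssec:alg}), whose finite-dimensional modules form the de Rham category $\cO^\dR_G(t,m)$ \cite{BLPW10,BLPW12}. This paper gives a new proof of the main theorem of C\^ot\'e--Gammage--Hilburn.

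\begin{theorem}[{\cite[Theorem 1.2.1]{CGH}}]\label{thm:main}
There is an equivalence of stable categories
\[
\mush_{\Oskel}(\Oskel)\simeq \Mod_{A_G^\dR(t,m)}
\]
which takes the microlocal perverse t-structure to the standard one.
\end{theorem}

The Betti category $\cO^\Bet_G(t,m)$ consists of the compact objects in the heart of the left-hand side.

\begin{corollary}[{\cite[Corollary 1.2.2]{CGH}}]\label{cor:main}
The abelian categories $\cO^\Bet_G(t,m)$ and $\cO^\dR_G(t,m)$ are equivalent.
\end{corollary}

All stable categories are $\CC$-linear $\infty$-categories, and $\Hom$ is the mapping complex. We write $\Mod_B$ for the unbounded derived category of right $B$-modules, and call a complex \emph{discrete} if its cohomology is concentrated in degree $0$.

\subsection{Outline of the proof}
We keep the route of \cite{CGH}. It starts from the union $\LL\subset T^*\CC^n$ of conormals to the coordinate subspaces, restricts to the $t$-stable locus, imposes the support condition given by $m$, and ends with a Riemann--Hilbert isomorphism of algebras. The two middle steps carry the difficulty, and we replace both.

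In \cite{CGH}, microsheaves on the stable locus are found by identifying a diagram of microsheaf categories with a diagram of module categories, whose limit is given by the descent theorem \cite[Lemma C.2]{GMW}. We follow one object at a time. The components of the stable locus correspond to the chambers $\alpha$ of a hyperplane arrangement, and on $\LL$ the microstalk at $\alpha$ is corepresented by an explicit sheaf $P_\alpha$. We show that $P_\alpha$ still corepresents it on the stable locus (Proposition \ref{prop:stable}). The reason is that morphisms out of $P_\alpha$ form a sheaf built from constant sheaves on convex polyhedra containing $\alpha$. Morita theory then gives $\Mod_A$ for an explicit algebra $A$.

The skeleton corresponds to the complexes $M\in\Mod_A$ with $Me\simeq0$, for a certain idempotent $e$, and one must show that these form the derived category of $A/AeA$. In \cite{CGH} this is proved first on the de Rham side. The proof uses the Koszulity of $A$ and $A/AeA$, the relation between their Koszul duals, finite global dimension, and a study of Koszul duality for recollements. The result is then moved to the Betti side through monodromic completions, which requires a separate finiteness proof there. We observe that the projective $A$-modules around a vertex of the arrangement form a cube whose total complex is, at each chamber, an ordinary Koszul complex. A short induction with these complexes gives the derived statement and the finiteness together, on both sides at once (Theorem \ref{thm:quotient}). The Riemann--Hilbert isomorphism is then a rescaling of a basis.

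Apart from standard homological algebra and GIT, the only external inputs are the general facts about microsheaves listed in \S\ref{ssec:facts}.

\begin{remark}
The statements of Theorem \ref{thm:quotient}, Proposition \ref{prop:RH} and Theorem \ref{thm:extended} are, for the algebras at hand, due to \cite{CGH}. Several ingredients of our proofs also have earlier sources.
\begin{itemize}
\item Cubes of projectives resolve standard modules in \cite[proof of Theorem 5.24]{BLPW10} and \cite[Theorem 5.2]{LLM}. There the unbounded chambers have already been killed, and exactness is proved by filtering the projectives. We form the cube before killing them, which makes exactness immediate.
\item The induction in Lemma \ref{lem:induction} is the usual one from the theory of highest weight categories \cite{CPS}. See \cite{BB} for general criteria in terms of dual exceptional sequences.
\item Lemma \ref{lem:convex} plays the role of \cite[Lemma C.2]{GMW}. Its use of convexity is close to the acyclicity arguments for cellular resolutions in \cite{BS}.
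\item The calculation on $\LL$ is classical \cite{GGM,MV}, and partial Fourier transforms are a familiar hypertoric tool \cite[\S3]{Web}. The Riemann--Hilbert formula is Malgrange's \cite{Mal}, as in \cite[\S4.3]{CGH}.
\end{itemize}
\end{remark}

\section{Hypertoric geometry}

\subsection{Faces and chambers}\label{ssec:arr}
Let $V\subset\RR^n=\fd_\RR^\vee$ be the preimage of $t$. The coordinates $y_1,\dots,y_n$ are affine functions on $V$, and their linear parts $a_1,\dots,a_n\in\frf_\ZZ$ are the images of the standard basis of $\fd_\ZZ=\ZZ^n$. We regard $m$ as an affine function on $V$, defined up to a constant.

\emph{Regularity} says that the hyperplanes $\{y_i=0\}$ form a simple arrangement in $V$, and that $m$ is nonconstant on each one-dimensional flat. \emph{Unimodularity} gives that, at every vertex, the $a_i$ of the hyperplanes through that vertex form a basis of $\frf_\ZZ$.

We write $\sigma(i)$ for the entries of a sign vector $\sigma\in\{+,0,-\}^n$, and $\sigma\le\sigma'$ if $\sigma'$ agrees with $\sigma$ wherever $\sigma$ is nonzero. The letters $\alpha,\beta,\gamma$ denote sign vectors without zeros. The vector $\sigma\circ\alpha$ is obtained by filling the zeros of $\sigma$ with the entries of $\alpha$.

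A \emph{face} is the sign vector of some point of $V$, and we identify it with the set of all such points. The faces form a poset $\bP$. Since the arrangement is simple, every sign vector above a face is a face. A \emph{chamber} is a face without zeros. It is \emph{bounded} if $m$ is bounded above on it.

Number the vertices $v_1,\dots,v_N$ so that $m(v_1)\le\dots\le m(v_N)$, and put $I_k=\{i\mid v_k(i)=0\}$. We need the following piece of linear programming, which is also used in \cite{BLPW10}.

\begin{lemma}\label{lem:LP}
The bounded chambers can be numbered $\alpha_1,\dots,\alpha_N$, with $\alpha_k\ge v_k$, so that:
\begin{enumerate}
\item every chamber which agrees with $\alpha_k$ on $I_k$ is among $\alpha_1,\dots,\alpha_k$;
\item the only chamber $\beta\ge v_k$ among $\alpha_1,\dots,\alpha_k$ is $\alpha_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $y_i$ with $i\in I_k$ are affine coordinates on $V$, and $m=m(v_k)+\sum_{i\in I_k}c_iy_i$ with all $c_i\ne0$. Let $\alpha_k\ge v_k$ be the chamber with $\alpha_k(i)=-\operatorname{sign}(c_i)$ for $i\in I_k$. On the cone $C_k=\{\alpha_k(i)y_i\ge0,\ i\in I_k\}$ the function $m$ has its unique maximum at $v_k$. So the $\alpha_k$ are bounded and distinct. Conversely, the closure of a bounded chamber contains no line, so $m$ attains its maximum there at some vertex $v_j$. Looking near $v_j$, we see that the chamber is $\alpha_j$.

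A chamber as in (1) lies in $C_k$, so it is some $\alpha_j$ with $v_j\in C_k$. Then $j=k$ or $m(v_j)<m(v_k)$. For (2), if $\alpha_j\ge v_k$ and $j\ne k$, then $v_k\in C_j$, so $m(v_k)<m(v_j)$.
\end{proof}

\subsection{The Lagrangians}\label{ssec:lag}
Put $\LL=\{(z,w)\in T^*\CC^n\mid z_iw_i=0\text{ for all }i\}$. Its $D$-orbits $O_\sigma$ are indexed by sign vectors: on $O_\sigma$ we have $z_i\ne0$ exactly when $\sigma(i)=+$, and $w_i\neq0$ exactly when $\sigma(i)=-$. The smooth locus is the union of the $O_\alpha$. Each orbit has the open neighborhood
\[
\LL_\sigma=\bigcup_{\sigma'\ge\sigma}O_{\sigma'}.
\]
In particular $\LL_0=\LL$ and $\LL_\alpha=O_\alpha$.

Recall that $\fX_G(t)$ is the quotient by $G$ of the stable points in the zero level of the complex moment map. A point is stable when the real moment map $(|z_i|^2-|w_i|^2)_i$ sends some point of its $G$-orbit into $V$, and stability is $D$-invariant. The image of $O_\sigma$ is the set of points of $\RR^n$ with sign vector $\sigma$. Hence the stable locus of $\LL$ is
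\[
\LL^s=\bigcup_{\sigma\in\bP}O_\sigma=\bigcup_{\sigma\in\bP}\LL_\sigma.
\]

\begin{definition}
The \emph{extended core} is $\Lstab=\LL^s/G\subset\fX_G(t)$. The \emph{category $\cO$ skeleton} $\Oskel$ is the union of the closures in $\Lstab$ of the sets $O_\alpha/G$, for $\alpha$ a bounded chamber.
\end{definition}

\section{The Betti and de Rham algebras}

\subsection{A common definition}\label{ssec:alg}
\begin{definition}
Let $R$ be a commutative $\CC$-algebra and $x=(x_1,\dots,x_n)\in R^n$. The $R$-algebra $A(R,x)$ has a basis $p_{\alpha\beta}$ indexed by pairs of chambers, with
\begin{equation}\label{eq:mult}
p_{\alpha\beta}\,p_{\beta\gamma}=\Bigl(\prod_{i\,:\,\alpha(i)=\gamma(i)\ne\beta(i)}x_i\Bigr)\,p_{\alpha\gamma}
\end{equation}
and all other products of basis elements equal to zero. Put $e_\alpha=p_{\alpha\alpha}$, and let $e$ be the sum of the $e_\beta$ over the unbounded chambers. We write $\oA(R,x)$ for the quotient of $A(R,x)$ by the two-sided ideal generated by $e$.
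\end{definition}

Both algebras have an anti-involution $p_{\alpha\beta}\mapsto p_{\beta\alpha}$. The two cases of interest are
\[
A^\dR=A\bigl(\Sym\frf,\,(a_i)_i\bigr),\qquad A^\Bet=A\bigl(\CC[\frf_\ZZ],\,(1-[a_i])_i\bigr).
\]
The algebra $A_G^\dR(t,m)$ of Theorem \ref{thm:main} is $\oA^\dR$. Indeed, its definition \cite[\S4.1]{CGH} starts from the path algebra of the quiver with two vertices and opposite arrows $u,v$, which is free over $\CC[uv+vu]$ on $e_+,e_-,u,v$. The $n$th tensor power is an algebra over $\Sym\fd$ with multiplication \eqref{eq:mult}. One then changes scalars to $\Sym\frf$, keeps the idempotents of the chambers, and kills the unbounded ones.

By unimodularity, both cases satisfy the following condition, with $\fn$ the augmentation ideal.
\begin{enumerate}[label=$(*)$]
\item There is an ideal $\fn\subset R$ with $R/\fn=\CC$ such that, for every $k$, the elements $(x_i)_{i\in I_k}$ form a regular sequence generating $\fn$.
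\end{enumerate}

\subsection{Standard modules}
Let $A=A(R,x)$ and $\oA=\oA(R,x)$, and assume $(*)$. For $M\in\Mod_A$ put $M_\beta=Me_\beta=\Hom(e_\beta A,M)$. Let $\cC_k\subset\Mod_A$ be the full subcategory of those $M$ with $M_\beta\simeq0$ for all $\beta\notin\{\alpha_1,\dots,\alpha_k\}$. Thus $\cC_0=0$, and $\cC_N$ is cut out by the condition $Me\simeq 0$.

\begin{lemma}\label{lem:standard}
For each $k$ there is a discrete, finite-dimensional $\Delta_k\in\cC_k$, killed by $\fn$, with $(\Delta_k)_{\alpha_k}=\CC$ and the following property. For all $M\in\cC_k$, evaluation at $1\in(\Delta_k)_{\alpha_k}$ is an isomorphism
\[
\Hom(\Delta_k,M)\simeq M_{\alpha_k}.
\]
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_k$. For $J\subset I_k$, let $\alpha^J$ be obtained from $\alpha$ by reversing the signs in $J$. These are the chambers above $v_k$. By \eqref{eq:mult}, left multiplication by the elements $p_{\alpha^{J\setminus\{i\}},\,\alpha^J}$ makes $J\mapsto e_{\alpha^J}A$ a commutative cube of projective modules. Let $\Delta_k$ be its total complex, with $e_{\alpha^J}A$ in degree $-|J|$.

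Fix a chamber $\beta$. Each $e_{\alpha^J}Ae_\beta$ is free of rank one over $R$. By \eqref{eq:mult}, every edge in direction $i$ acts as $x_i$ if $\beta(i)=\alpha(i)$, and as $1$ otherwise. So $(\Delta_k)_\beta$ is the Koszul complex on these elements. If $\beta$ agrees with $\alpha$ on $I_k$, it resolves $R/\fn=\CC$ by $(*)$. Otherwise it is acyclic. Together with Lemma \ref{lem:LP}(1), this proves the first sentence.

Finally, $\Hom(\Delta_k,M)$ is the total complex of the cube $J\mapsto M_{\alpha^J}$. For $M\in\cC_k$, only the term $J=\varnothing$ is nonzero, by Lemma \ref{lem:LP}(2).
\end{proof}

The anti-involution makes the $\CC$-linear dual $M^*$ of a right module into a right module, and $M\mapsto M^*$ preserves each $\cC_k$. We have $\Hom(M,L^*)\simeq\Hom(L,M^*)$, since both are dual to the derived tensor product of $M$ and $L$ over $A$.

\begin{lemma}\label{lem:induction}
Let $M\in\cC_k$, and suppose that $\Hom(M,\Delta_j^*)$ is discrete and finite-dimensional for all $j\le k$. Then $M$ is discrete, finite-dimensional, and killed by $\fn^k$.
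\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $E=M_{\alpha_k}$. By Lemma \ref{lem:standard},
\[
\Hom(M,\Delta_k^*)\simeq\Hom(\Delta_k,M^*)\simeq E^*,
\]
so $E$ is discrete and finite-dimensional. Since $E\simeq\Hom(\Delta_k,M)$, evaluation gives a triangle
\begin{equation}\label{eq:triangle}
E\otimes_\CC\Delta_k\to M\to M'.
\end{equation}
The first map is an isomorphism at $\alpha_k$, so $M'\in\cC_{k-1}$. For $j<k$ we have $\Hom(\Delta_k,\Delta_j^*)\simeq(\Delta_j^*)_{\alpha_k}=0$, and hence $\Hom(M',\Delta_j^*)\simeq\Hom(M,\Delta_j^*)$. By induction, $M'$ is discrete, finite-dimensional, and killed by $\fn^{k-1}$. So \eqref{eq:triangle} is a short exact sequence of modules, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:quotient}
The algebra $\oA$ is finite-dimensional and killed by $\fn^N$. There is an equivalence $\cC_N\simeq\Mod_{\oA}$ which preserves the complexes $M_\beta$.
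\end{theorem}
\begin{proof}
Let $Q=\Cone(Ae\otimes^L_{eAe}eA\to A)$. Then $H^0(Q)=\oA$ and $Qe\simeq0$, so $Q\in\cC_N$. For $M\in\cC_N$ we have $\Hom(Ae\otimes^L_{eAe}eA,M)\simeq\Hom_{eAe}(Ae,Me)\simeq0$, and therefore
\begin{equation}\label{eq:Q}
\Hom(Q,M)\simeq\Hom(A,M)=M.
\end{equation}
Taking $M=\Delta_j^*$, we see that Lemma \ref{lem:induction} applies to $Q$. Thus $Q\simeq\oA$, and this module is finite-dimensional and killed by $\fn^N$. Now \eqref{eq:Q} says that $\oA$ is a compact generator of $\cC_N$ whose derived endomorphism algebra is $\oA$. By Morita theory \cite[Theorem 7.1.2.1]{Lur}, the functor $\Hom(\oA,-)$ is the required equivalence.
\end{proof}

\begin{example}
For $T^*\mathbb P^1$ take $V=\RR$, with vertices $0$ and $1$, and let $m$ be the coordinate. The chambers are $\alpha_1=(-\infty,0)$, $\alpha_2=(0,1)$ and the unbounded $\beta=(1,\infty)$. The modules
\[
\Delta_1=\Cone(e_{\alpha_2}A\to e_{\alpha_1}A),\qquad \Delta_2=\Cone(e_\beta A\to e_{\alpha_2}A)
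\]
have dimensions $1$ and $2$. The induction builds $\oA$ from one copy of $\Delta_1$ and two of $\Delta_2$. This is the five-dimensional algebra of the principal block for $\mathfrak{sl}_2$.
\end{example}

\subsection{The Riemann--Hilbert isomorphism}
\begin{proposition}\label{prop:RH}
There is an isomorphism $\oA^\Bet\simeq\oA^\dR$ which preserves the idempotents $e_\alpha$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:quotient}, neither algebra changes if its base ring $R$ is replaced by $R/\fn^N$. The map $[a]\mapsto\exp(2\pi\sqrt{-1}\,a)$ identifies $\CC[\frf_\ZZ]/\fn^N$ with $S=(\Sym\frf)/\fn^N$, its inverse being given by the logarithm. It sends $1-[a_i]$ to $u_ia_i$, where the unit $u_i$ is the value at $a_i$ of the power series $(1-\exp(2\pi\sqrt{-1}\,s))/s$. It therefore suffices to check that
\[
p_{\alpha\beta}\longmapsto\Bigl(\prod_{i\,:\,\alpha(i)=+,\ \beta(i)=-}u_i\Bigr)\,p_{\alpha\beta}
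\]
is an isomorphism $A(S,(u_ia_i)_i)\to A(S,(a_i)_i)$. It is bijective and fixes each $e_\alpha$. If $\alpha(i)=\gamma(i)\ne\beta(i)$, the sequence $\alpha(i),\beta(i),\gamma(i)$ steps from $+$ to $-$ once more than the sequence $\alpha(i),\gamma(i)$. Otherwise the two do so equally often. So the map respects \eqref{eq:mult}.
\end{proof}

\section{Microsheaves}

\subsection{Recollections}\label{ssec:facts}
Let $(W,\lambda)$ be an exact symplectic manifold with a stable polarization, and $\Lambda\subset W$ a closed conic subanalytic Lagrangian. We use the following facts. Cotangent bundles carry their fiber polarization.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} \emph{Locality} \cite{KS,NS20}. There is a sheaf $\mush_\Lambda$ of presentable stable categories on $\Lambda$, whose restriction functors preserve limits and colimits. For a closed Lagrangian $\Lambda'\subset\Lambda$, the subsheaf $\mush_{\Lambda'}$ consists of the objects supported in $\Lambda'$. If $W=T^*Y$ and $\Omega\subset Y$ is open, then $\mush_\Lambda(\Lambda\cap T^*\Omega)$ is the category $\Sh_\Lambda(\Omega)$ of sheaves on $\Omega$ microsupported in $\Lambda$.

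\item\label{M2} \emph{Microstalks} \cite[Theorem 6.5.4 and \S7.5]{KS}, \cite[\S4]{GPS}. On the smooth locus of $\Lambda$, the sheaf $\mush_\Lambda$ is locally constant with stalk $\Mod_\CC$. Each smooth point thus gives a colimit-preserving \emph{microstalk} functor. Up to isomorphism and shift, it depends only on the component of the smooth locus. The support of an object is the closure of the set of smooth points where its microstalk is nonzero.

\item\label{M3} \emph{Invariance} \cite[Theorem 1.1]{NS20}. The sheaf $\mush_\Lambda$ depends only on the subset $\Lambda\times\{0\}$ of the contact manifold $(W\times\RR,\ker(\lambda+ds))$, and on the Maslov datum given by the polarization. All Maslov data on a contractible manifold are homotopic.

\item\label{M4} \emph{Products} \cite[Theorem 1.2]{KL}, \cite[\S7.5]{KS}. The external product gives an equivalence $\Sh_\Lambda(Y)\otimes\Sh_{\Lambda'}(Y')\simeq\Sh_{\Lambda\times\Lambda'}(Y\times Y')$. Up to a fixed shift, the microstalk of an external product is naturally the tensor product of the microstalks.

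\item\label{M5} \emph{Reduction} \cite[\S4, especially Lemmas 4.2, 4.7 and Corollaries 4.5, 4.12]{NS23}. The action of $D$ on $\Sh_\LL(\CC^n)$ extends to the sheaf $\mush_\LL$, and it is an action of the homotopy type of $D$. The fiber polarization descends to a stable polarization of $\fX_G(t)$. For this polarization, which is the one meant in Theorem \ref{thm:main}, there is an equivalence
\[
\mush_{\Lstab}(\Lstab)\simeq\mush_\LL(\LL^s)^G
\]
with the homotopy invariants. It is compatible with restriction and microstalks.

\item\label{M6} \emph{Perversity} \cite[Definition 1.4 and Theorem 1.6]{CKNS}. The complex structure fixes the shift of each microstalk functor. An object is in degrees $\le0$ (resp.\ $\ge0$) for the perverse t-structure exactly when all of these normalized microstalks are.
\end{enumerate}

By \ref{M3} and the contactomorphism $(q,s)\mapsto(q,s+f(q))$, the sheaf $\mush_\Lambda$ is unchanged when $\lambda$ is changed by $df$ with $f|_\Lambda=0$. As in \cite[\S5.1]{CGH}, this lets us pass between the cotangent form $\Re\sum w_i\,dz_i$ and the conical form $\frac12\Re\sum(w_i\,dz_i-z_i\,dw_i)$, both on $T^*\CC^n$ and on $\fX_G(t)$.

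\subsection{Microstalks in $T^*\CC^n$}
The group $\pi_1D=\ZZ^n$ acts by natural automorphisms on the objects of $\Sh_\LL(\CC^n)$. Let $T_1,\dots,T_n$ be its standard generators. For $U\subset\LL$ open, $\Hom_U$ denotes morphisms in $\mush_\LL(U)$.

\begin{proposition}\label{prop:local}
For $\alpha,\beta\in\{+,-\}^n$ there are objects $P_\alpha\in\Sh_\LL(\CC^n)$, morphisms $p_{\alpha\beta}\colon P_\beta\to P_\alpha$, microstalk functors $\phi_\alpha$ along $O_\alpha$, and classes $1_\alpha\in H^0\phi_\alpha(P_\alpha)$ with the following properties.
\begin{enumerate}
\item The complex $\Hom(P_\beta,P_\alpha)$ is discrete and freely generated by $p_{\alpha\beta}$ over $\CC[\pi_1D]$. We have $p_{\alpha\alpha}=\mathrm{id}$, and \eqref{eq:mult} holds with $x_i=1-T_i$.
\item If $\sigma\le\alpha$ and $M\in\mush_\LL(\LL_\sigma)$, evaluation at $1_\alpha$ is an isomorphism $\Hom_{\LL_\sigma}(P_\alpha,M)\simeq\phi_\alpha(M)$.
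\item For all $\sigma$ and $\alpha$, the map $p_{\alpha,\,\sigma\circ\alpha}\colon P_{\sigma\circ\alpha}\to P_\alpha$ is an isomorphism over $\LL_\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
First let $n=1$. The objects of $\Sh_\LL(\CC)$ are the sheaves $K$ which are locally constant on $\CC^\times$. The two microstalks are the stalk $\phi_+(K)=K_1$ and the vanishing cycles $\phi_-(K)=\Cone(K_0\to K_1)$. With $\exp\colon\CC\to\CC$ the exponential map, put $P_+=\exp_!\underline\CC$, and let $p_{+-}\colon P_-\to P_+$ be the fiber of the counit $P_+\to\underline\CC$. Since $\Hom(P_+,K)=\Gamma(\CC,\exp^*K)=K_1$ and $\Hom(\underline\CC,K)=K_0$, the object $P_\pm$ corepresents $\phi_\pm$.

The stalks of $P_+$ at $0$ and $1$ are $0$ and $R_1=\CC[T^{\pm1}]$. The counit is the augmentation on the latter, and $\phi_-(\underline\CC)=0$. So $p_{+-}$ induces
\[
\phi_+(P_-)=(1-T)R_1\subset R_1=\phi_+(P_+),\qquad \phi_-(P_-)\xrightarrow{\sim}\phi_-(P_+)=R_1.
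\]
The isomorphism $\phi_+(P_+)\to\phi_-(P_+)$ takes $\mathrm{id}$ to $p_{+-}$. Hence $p_{+-}$ generates $\phi_-(P_+)$, and $\mathrm{id}$ generates $\phi_-(P_-)$. Let $p_{-+}$ be the generator $1-T$ of $\phi_+(P_-)$. Then $p_{+-}p_{-+}=1-T$, so $p_{+-}(p_{-+}p_{+-})=p_{+-}(1-T)$. Composition with $p_{+-}$ is injective on $\phi_-(P_-)$, so $p_{-+}p_{+-}=1-T$ as well.

For general $n$, take external products. The $P_\pm$ are compact, so \ref{M4} gives
\[
\Hom(P_\alpha,K_1\boxtimes\dots\boxtimes K_n)\simeq\bigotimes_i\phi_{\alpha(i)}(K_i)\simeq\phi_\alpha(K_1\boxtimes\dots\boxtimes K_n)
\]
for sheaves $K_1,\dots,K_n\in\Sh_\LL(\CC)$ and a suitably shifted $\phi_\alpha$. This proves (1). It also proves (2) for $\sigma=0$, with $1_\alpha$ the image of the identity, because both sides of (2) preserve colimits and external products generate.

Next we prove (2) for $\alpha=(+,\dots,+)$ and any $\sigma\le\alpha$. Here $\LL_\sigma=\LL\cap T^*\Omega$ for an open set $\Omega\supset(\CC^\times)^n$, so $M$ is a sheaf on $\Omega$ by \ref{M1}. We have $P_\alpha=\exp_!\underline\CC$ for the coordinatewise exponential. Thus $\Hom(P_\alpha,M)=\Gamma(\CC^n,\exp^*M)$, which is the stalk of $M$ at $(1,\dots,1)$.

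For any other $\alpha$, apply $(z_i,w_i)\mapsto(w_i,-z_i)$ in the coordinates with $\alpha(i)=-$. This map preserves $\LL$. It changes the Liouville form by the differential of $-\Re\sum_{\alpha(i)=-}z_iw_i$, a function which vanishes on $\LL$. By \ref{M3} it lifts to an automorphism of the sheaf $\mush_\LL$. Up to shift, the lift takes $\phi_\alpha$ to $\phi_{(+,\dots,+)}$. By the case $\sigma=0$ it then matches the corepresenting pairs $(P_\alpha,1_\alpha)$ and $(P_{(+,\dots,+)},1_{(+,\dots,+)})$. It also permutes the sets $\LL_\sigma$, so (2) follows from the previous paragraph.

For (3), put $\gamma=\sigma\circ\alpha$ and let $\beta\ge\sigma$. Each $\gamma(i)$ equals $\alpha(i)$ or $\beta(i)$, so $p_{\alpha\gamma}p_{\gamma\beta}=p_{\alpha\beta}$. By (1), the map $p_{\alpha\gamma}$ is therefore an isomorphism on $\phi_\beta=\Hom(P_\beta,-)$. By \ref{M2}, its cone vanishes over $\LL_\sigma$.
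\end{proof}

\section{The Betti category}

\subsection{The stable locus}
\begin{lemma}\label{lem:convex}
Let $\alpha$ be a chamber. Let $\cH\colon\bP\to\Mod_\CC$ be a functor such that $\cH(\sigma)\to\cH(\sigma\circ\alpha)$ is an isomorphism for every face $\sigma$. Then $\varprojlim_\bP\cH\to\cH(\alpha)$ is an isomorphism.
\end{lemma}
\begin{proof}
As usual, we identify functors on $\bP$ with sheaves on $V$ which are constant along each face. Values become stalks, and limits become global sections. After changing signs, assume $\alpha=(+,\dots,+)$. Call such a sheaf $\cG$ \emph{good} if $\Gamma(V,\cG)\to\cG(\alpha)$ is an isomorphism. Write $\cG_Z$ for the restriction of $\cG$ to a locally closed set $Z$, extended by zero. If two terms of the triangle
\begin{equation}\label{eq:cut}
\cG_{\{y_i<0\}}\to\cG\to\cG_{\{y_i\ge0\}}
\end{equation}
are good, so is the third.

Let $E$ be a complex, and let $Z\subset V$ be cut out by some inequalities of the forms $y_i<0$ and $y_j\ge0$. We claim that the constant sheaf $E_Z$ is good. If there are no strict inequalities, then $Z$ is closed, convex and contains $\alpha$. So the global sections and the stalk at $\alpha$ are both $E$. Otherwise, \eqref{eq:cut} expresses $E_Z$ through two such sheaves with one strict inequality fewer. The claim follows by induction.

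Applying \eqref{eq:cut} for $i=1,\dots,n$ in turn, we see that $\cH$ is an iterated extension of the sheaves $\cH_{Z(\beta)}$, where $\beta$ runs over the chambers and
\[
Z(\beta)=\{y_i<0\text{ if }\beta(i)=-,\ \ y_i\ge0\text{ if }\beta(i)=+\}.
\]
The faces in $Z(\beta)$ are those with $\sigma\circ\alpha=\beta$, and $\beta$ is the greatest of them. By hypothesis, $\cH$ is therefore constant on $Z(\beta)$. So each $\cH_{Z(\beta)}$ is good, and hence $\cH$ is good.
\end{proof}

\begin{proposition}\label{prop:stable}
For every chamber $\alpha$ and every $M\in\mush_\LL(\LL^s)$, evaluation at $1_\alpha$ is an isomorphism $\Hom_{\LL^s}(P_\alpha,M)\simeq\phi_\alpha(M)$.
\end{proposition}
\begin{proof}
Put $\cH(\sigma)=\Hom_{\LL_\sigma}(P_\alpha,M)$ for $\sigma\in\bP$. These sets $\LL_\sigma$ cover $\LL^s$, and a nonempty intersection of two of them is another one. So $\Hom_{\LL^s}(P_\alpha,M)=\varprojlim_\bP\cH$.

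Let $\beta=\sigma\circ\alpha$. By Proposition \ref{prop:local}(3), the map $\cH(\sigma)\to\cH(\beta)$ is identified with the restriction $\Hom_{\LL_\sigma}(P_\beta,M)\to\Hom_{\LL_\beta}(P_\beta,M)$. This is an isomorphism, since evaluation at $1_\beta$ identifies both sides with $\phi_\beta(M)$ by Proposition \ref{prop:local}(2). Lemma \ref{lem:convex} now gives $\varprojlim_\bP\cH\simeq\cH(\alpha)\simeq\phi_\alpha(M)$.
\end{proof}

\begin{theorem}\label{thm:extended}
There is an equivalence $\mush_{\Lstab}(\Lstab)\simeq\Mod_{A^\Bet}$ which identifies a microstalk along $O_\alpha/G$ with $M\mapsto M_\alpha$, for each chamber $\alpha$.
\end{theorem}
\begin{proof}
By \ref{M5}, the left-hand side is $\cN^G$, where $\cN=\mush_\LL(\LL^s)$. The forgetful functor $\cN^G\to\cN$ is conservative and preserves colimits. It has a left adjoint $\av$, and the object underlying $\av P$ is $\varinjlim_{g\in G}gP$. Since $G$ is a $K(\pi_1G,1)$, this colimit is the derived coinvariants of the action of $\pi_1G$ on $P$.

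By Proposition \ref{prop:stable}, the object $\av P_\alpha$ corepresents $\phi_\alpha$ on $\cN^G$. As $\alpha$ runs over the chambers, these functors preserve colimits and are jointly conservative, by \ref{M2}. So $\bigoplus_\alpha\av P_\alpha$ is a compact generator. By Proposition \ref{prop:local},
\[
\Hom(\av P_\beta,\av P_\alpha)\simeq\phi_\beta(P_\alpha)\otimes^L_{\CC[\pi_1G]}\CC
\simeq\CC[\pi_1D]\,p_{\alpha\beta}\otimes^L_{\CC[\pi_1G]}\CC\simeq\CC[\frf_\ZZ]\,p_{\alpha\beta},
\]
where the last step uses that $\CC[\pi_1D]$ is free over $\CC[\pi_1G]$. The functor $\av$ induces the quotient map $\CC[\pi_1D]\,p_{\alpha\beta}\to\CC[\frf_\ZZ]\,p_{\alpha\beta}$, so composition is given by \eqref{eq:mult} with $x_i=1-[a_i]$. The endomorphism algebra of the generator is thus $A^\Bet$, and Morita theory gives the equivalence.
\end{proof}

\subsection{The category $\cO$ skeleton}
\begin{proof}[Proof of Theorem \ref{thm:main}]
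By \ref{M1} and \ref{M2}, microsheaves on $\Oskel$ are the microsheaves on $\Lstab$ whose microstalks vanish at the unbounded chambers. Theorem \ref{thm:extended} identifies these with $\cC_N\subset\Mod_{A^\Bet}$. Theorem \ref{thm:quotient} and Proposition \ref{prop:RH} then give
\[
\mush_{\Oskel}(\Oskel)\simeq\cC_N\simeq\Mod_{\oA^\Bet}\simeq\Mod_B,\qquad B=A_G^\dR(t,m).
\]

Under this equivalence, the normalized microstalks of \ref{M6} are the functors $M\mapsto M_\alpha[k_\alpha]$, for certain integers $k_\alpha$. We do not need to compute these integers. Fix $c\in\ZZ$, and let $\epsilon\in B$ be the sum of the $e_\alpha$ with $k_\alpha\ge c$. The normalized microstalks are t-exact, so the perverse truncation $\tau^{\le-c}B\to B$ is the inclusion of $B\epsilon$. Thus $B\epsilon$ is a right submodule, and $\epsilon B(1-\epsilon)=0$. By the anti-involution, $(1-\epsilon)B\epsilon=0$ too, so $\epsilon$ is central.

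It follows that $B$ is a product of algebras, on each of which $k_\alpha$ is constant. Compose the equivalence with the corresponding shift on each factor. The normalized microstalks become the functors $M\mapsto M_\alpha$, so the perverse t-structure becomes the standard one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Compact objects of $\cC_N\simeq\Mod_B$ have finite-dimensional total cohomology, because $B$ is finite-dimensional. Conversely, the triangles \eqref{eq:triangle} build any object with finite-dimensional total cohomology from finitely many shifts of the $\Delta_k$. These are compact, being finite complexes of the projectives $e_\beta A$. So the compact objects in the heart are the finite-dimensional $B$-modules. These form $\cO_G^\dR(t,m)$ by \cite[Theorems 4.7 and 4.8]{BLPW12}.
\end{proof}

\begin{remark}
Only Proposition \ref{prop:RH} depends on the choice of $\CC$ as coefficient field. Over any field, the same argument identifies microsheaves on $\Oskel$ with the derived category of the finite-dimensional algebra $\oA^\Bet$ defined over that field.
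\end{remark}

\end{document}
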